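# A short proof that the alternation-free monotone μ-calculus is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Schröder proved that satisfiability in the alternation-free monotone μ-calculus with the universal modality is NP-complete, and that a satisfiable formula of closure size $n$ has a model with at most $4n^2$ states. We give a short proof directly from the fixpoint semantics. Each true formula receives one ordinal rank at each state. We keep three witnesses of least rank for each diamond–box pair, and an explicit formula gives valid ranks on the states kept. The proof uses no tableaux, games, automata or finite model theorem. It gives the bound $n^2$, and it also covers unguarded formulas and the larger νμ-fragment.

## 1. Introduction

### Previous results

Vardi [11] showed that satisfiability in monotone modal logic is NP-complete. The reason is that one witness is needed only for each *pair* consisting of a diamond and a box. With fixpoints, general coalgebraic methods give an ExpTime upper bound [2, 5]. Hausmann and Schröder [4] lowered this to NP for alternation-free formulas with the universal modality, with size measured by the closure. They also obtained models with at most $4n^2$ states, and NP-completeness of concurrent PDL and of alternation-free game logic.

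I know of no other proof of their theorem. Their proof has five stages:

1. Pass to guarded formulas, and reduce the universal modality to global assumptions.
2. Import the finite model property of the relational μ-calculus through a translation.
3. Define deferrals, a function that tracks them, and vector-valued timeouts.
4. Translate between models and tableaux.
5. Translate between tableaux and history-free winning strategies in a Büchi game.

### What is new

We replace these stages by one definition and three lemmas. The main step is Lemma 1, a direct selection argument. Lemmas 2 and 3 connect it with the semantics, each by a structural induction. The only external theorem used for the upper bound is Knaster–Tarski.

The conclusion is also slightly stronger. The model bound is $n^2$. Least fixpoints may depend on enclosing greatest fixpoints. No guardedness transformation is needed, which is useful because such transformations are delicate under the closure-size measure [1, 7].

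Several ideas are borrowed. The pair condition (R4) below is a ranked form of Vardi's. Ranks are a one-ordinal version of the annotations of Kozen [6] and the signatures of Streett and Emerson [10]. Witnesses indexed by a pair of formulas and a subset of that pair correspond to the Eloise nodes of [4]. That paper also chooses witnesses of least timeout, and it builds on the breakpoint construction of Miyano and Hayashi [8].

The simplification is that no formulas have to be tracked. A threshold on ranks takes the place of the focus set, and formula (2) below takes the place of the analysis of traces and plays.

## 2. The theorem

Formulas are given by

$$\varphi ::= \bot \mid \top \mid p \mid \bar p \mid X \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \langle a\rangle\varphi \mid [a]\varphi \mid \mu X.\varphi \mid \nu X.\varphi \mid [\forall]\varphi \mid [\exists]\varphi .$$

A *sentence* is a formula without free variables. As in [4], $[\forall]$ and $[\exists]$ apply only to sentences. The operators $\mu$ and $\nu$ bind disjoint sets of variables, called μ-variables and ν-variables. This is automatic for the clean formulas of [4].

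A *model* consists of a set $W$ of states, a set $I(p)\subseteq W$ for each atom $p$, and a family $N(a,x)$ of subsets of $W$ for each action $a$ and state $x$. For $U\subseteq W$ put

$$\langle a\rangle U=\{x : \text{some } S\in N(a,x) \text{ is contained in } U\},$$
$$[a]U=\{x : \text{every } S\in N(a,x) \text{ meets } U\}.$$

The extension $\|\varphi\|_\sigma\subseteq W$ under a valuation $\sigma$ of the variables is defined as usual:

- $p$ and $\bar p$ denote $I(p)$ and its complement.
- The modalities denote the two monotone operators above.
- $\mu$ and $\nu$ denote least and greatest fixpoints.
- $[\forall]\varphi$ says that $\varphi$ holds at every state, and $[\exists]\varphi$ that it holds at some state.

A sentence is *satisfiable* if its extension is nonempty in some model. Satisfiability of $\psi$ under a global assumption $\varphi$ is satisfiability of $\psi\wedge[\forall]\varphi$.

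The *unfolding* of a sentence $\xi=\eta X.\varphi$, where $\eta\in\{\mu,\nu\}$, is the equivalent sentence $\xi^\circ=\varphi[\xi/X]$. The *components* of a sentence are its unfolding, if it is a fixpoint, and its immediate subformulas otherwise. The *closure* of $\rho$ is the least set that contains $\rho$ and is closed under components. Its cardinality is the *size* of $\rho$.

A sentence is *alternation-free* if no subformula has both a free μ-variable and a free ν-variable. Call it a *νμ-sentence* if

> no subformula of the form $\nu Y.\varphi$ has a free μ-variable.

Every alternation-free sentence without vacuous ν-binders is a νμ-sentence, because $Y$ is then free in $\varphi$. A vacuous ν-binder can be replaced by a vacuous μ-binder without changing meaning or size. So the following statement contains the theorem of [4].

**Theorem.** *Every satisfiable νμ-sentence of size $n$ has a model with at most $n^2$ states. Satisfiability is NP-complete, both for νμ-sentences and for alternation-free sentences.*

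We need one more piece of notation. If $s$ maps the free variables of $\chi$ to sentences, let $\chi s$ be the sentence obtained by substitution. Then $\|\chi s\|=\|\chi\|_\sigma$, where $\sigma(X)=\|s(X)\|$. Since only sentences are substituted, no variable is captured, and

$$\text{if } \xi=(\eta X.\varphi)s, \text{ then } \xi^\circ=\varphi s' \text{ with } s'=s[X\mapsto\xi]. \tag{1}$$

## 3. Rankings and how to shrink them

Fix a sentence $\rho$ with closure $\Sigma$, and let $n=|\Sigma|$.

Let $W$ be a set of states, and let $r$ map $W\times\Sigma$ into a well-ordered set extended by a top element $\infty$. Say that $x$ *carries* $\xi$ if $r(x,\xi)<\infty$.

**Definition.** The map $r$ is a *ranking for $\rho$* if the following hold.

**(R1)** Some state carries $\rho$. No state carries $\bot$, or both $p$ and $\bar p$.

**(R2)** If $x$ carries $\xi$, then

$$r(x,\xi)>\begin{cases}\max\{r(x,\varphi),r(x,\psi)\} & \text{if } \xi=\varphi\wedge\psi,\\ \min\{r(x,\varphi),r(x,\psi)\} & \text{if } \xi=\varphi\vee\psi,\\ r(x,\xi^\circ) & \text{if } \xi=\mu X.\varphi.\end{cases}$$

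**(R3)** A state that carries $\nu X.\varphi$ carries its unfolding. If some state carries $[\forall]\varphi$, then every state carries $\varphi$. If some state carries $[\exists]\varphi$, then some state carries $\varphi$.

**(R4)** If $x$ carries $\xi_1=\langle a\rangle\varphi_1$ and $\xi_2=[a]\varphi_2$, then there is a state $y$ with $r(y,\varphi_i)<r(x,\xi_i)$ for both $i=1,2$.

To shrink a ranking, we would like to keep one best witness $y$ for each pair in (R4). But no single state need minimise both ranks. We therefore give each kept state a deadline, and serve the formulas that meet the deadline first.

**Lemma 1.** *If $\rho$ has a ranking, then it has one with at most $n^2$ states.*

*Proof.* Let $r$ be a ranking on $W$. The new states are pairs $(z,u)$, where $z\in W$ and the *deadline* $u$ is a rank below $\infty$. We select them as follows.

- Take each pair $\langle a\rangle\varphi_1,[a]\varphi_2\in\Sigma$ such that some state carries both $\varphi_1$ and $\varphi_2$, and each nonempty $J\subseteq\{1,2\}$. Among the states $z$ that carry both, choose one minimising $u=\max_{i\in J}r(z,\varphi_i)$. Select $(z,u)$.
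- For $\varphi=\rho$, and for each $\varphi$ with $[\exists]\varphi\in\Sigma$, choose a state $z$ carrying $\varphi$ if there is one. Select $(z,r(z,\varphi))$.

On the selected pairs define new ranks, ordered lexicographically, by

$$r'((x,t),\xi)=\begin{cases}(0,\,t,\,r(x,\xi)) & \text{if } r(x,\xi)\le t,\\ (1,\,t,\,r(x,\xi)) & \text{if } t<r(x,\xi)<\infty,\\ \infty & \text{if } r(x,\xi)=\infty.\end{cases} \tag{2}$$

The state $(x,t)$ carries the same sentences as $x$ and ranks them in the same order. Together with the second kind of selection, this gives (R1)–(R3).

For (R4), let $(x,t)$ carry $\xi_1=\langle a\rangle\varphi_1$ and $\xi_2=[a]\varphi_2$. Let $y$ be a witness for (R4) at $x$ in $r$. In particular, $y$ carries both $\varphi_i$. Put $J=\{i : r(x,\xi_i)\le t\}$. We find a selected pair $(z,u)$ with $r'((z,u),\varphi_i)<r'((x,t),\xi_i)$ for both $i$.

- If $J=\emptyset$, take the pair $(z,u)$ selected for $\xi_1,\xi_2$ and $\{1,2\}$. For both $i$, the first coordinate falls from 1 to 0.
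- If $J\ne\emptyset$, take the pair $(z,u)$ selected for $\xi_1,\xi_2$ and $J$. By minimality, $u\le\max_{i\in J}r(y,\varphi_i)<t$, so the second coordinate falls for both $i$. The first coordinate does not rise: it ends at 0 if $i\in J$, and it starts at 1 if $i\notin J$.

It remains to count. Suppose $\Sigma$ contains $d$ diamonds $\langle a\rangle\varphi$, $b$ boxes $[a]\varphi$ and $e$ sentences $[\exists]\varphi$. A shortest member of $\Sigma$ has none of these forms, so $d+b+e\le n-1$. The number of selected pairs is at most

$$3db+e+1\le(d+b+e)^2+1\le n^2. \qquad\square$$

## 4. Rankings and models

**Lemma 2.** *If $\rho$ is satisfiable, then it has a ranking.*

*Proof.* Take a model, possibly infinite, in which $\rho$ holds somewhere. For all sentences $\xi$, define sets of states $\xi^\alpha$ by recursion on the ordinal $\alpha$. Writing $\xi^{<\alpha}=\bigcup_{\beta<\alpha}\xi^\beta$, put

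$$(\varphi\wedge\psi)^\alpha=\varphi^{<\alpha}\cap\psi^{<\alpha},\qquad (\varphi\vee\psi)^\alpha=\varphi^{<\alpha}\cup\psi^{<\alpha},$$
$$(\langle a\rangle\varphi)^\alpha=\langle a\rangle(\varphi^{<\alpha}),\qquad ([a]\varphi)^\alpha=[a](\varphi^{<\alpha}),$$
$$\xi^\alpha=(\xi^\circ)^{<\alpha}\quad\text{for } \xi=\mu X.\varphi.$$

The remaining forms are constants, literals, $\nu X.\varphi$, $[\forall]\varphi$ and $[\exists]\varphi$. Call these *basic*, and put $\xi^\alpha=\|\xi\|$ for them.

The sets $\xi^\alpha$ increase with $\alpha$, and they lie inside $\|\xi\|$ by induction on $\alpha$. From some ordinal on they are all constant, with values $A(\xi)\subseteq\|\xi\|$. Hence $A$ commutes with $\wedge,\vee,\langle a\rangle,[a]$, and $A(\xi)=A(\xi^\circ)$ for $\xi=\mu X.\varphi$.

We show by induction on the formula $\chi$ that, for every substitution $s$ of sentences for its free variables,

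$$\|\chi\|_{A\circ s}\subseteq A(\chi s).$$

- For variables this is an equality. For $\wedge,\vee,\langle a\rangle,[a]$ it follows from the induction hypothesis and monotonicity.
- If $\chi$ has a basic form, then $A(s(X))\subseteq\|s(X)\|$ and monotonicity give $\|\chi\|_{A\circ s}\subseteq\|\chi s\|=A(\chi s)$.
- If $\chi=\mu X.\varphi$, put $\xi=\chi s$. By (1) and the induction hypothesis, $\|\varphi\|_{(A\circ s)[X\mapsto A(\xi)]}\subseteq A(\xi^\circ)=A(\xi)$. So $A(\xi)$ is a prefixpoint, and it contains the least fixpoint $\|\chi\|_{A\circ s}$.

Thus $A(\xi)=\|\xi\|$ for all sentences $\xi$. For $\xi\in\Sigma$, let $r(x,\xi)$ be the least $\alpha$ with $x\in\xi^\alpha$, or $\infty$ if there is none. Each state carries exactly the members of $\Sigma$ true at it, which gives (R1) and (R3). Condition (R2) is immediate from the recursion.

For (R4), put $\alpha_i=r(x,\xi_i)$. Some $S\in N(a,x)$ is contained in $\varphi_1^{<\alpha_1}$, and this $S$ meets $\varphi_2^{<\alpha_2}$. Any $y\in S\cap\varphi_2^{<\alpha_2}$ is a witness. $\square$

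**Lemma 3.** *If a νμ-sentence $\rho$ has a ranking on $W$, then it is satisfiable in a model with state set $W$.*

*Proof.* For a rank $\alpha\le\infty$ put $L_\alpha(\xi)=\{x : r(x,\xi)<\alpha\}$. For $\xi\notin\Sigma$ let this set be empty. Define

$$I(p)=L_\infty(p),\qquad N(a,x)=\{\,L_{r(x,\langle a\rangle\varphi)}(\varphi) : x \text{ carries } \langle a\rangle\varphi\,\}.$$

Then

$$L_\alpha(\langle a\rangle\varphi)\subseteq\langle a\rangle L_\alpha(\varphi),\qquad L_\alpha([a]\varphi)\subseteq[a]L_\alpha(\varphi). \tag{3}$$

The first inclusion holds by the definition of $N$, and the second by (R4).

*Claim.* Let $\chi$ be a subformula of $\rho$, let $s$ substitute sentences for its free variables, and let $\alpha\le\infty$. Suppose that for each free variable $Z$ of $\chi$,

$$\sigma(Z)\supseteq\begin{cases}L_\alpha(s(Z)) & \text{if } Z \text{ is a μ-variable},\\ L_\infty(s(Z)) & \text{if } Z \text{ is a ν-variable}.\end{cases} \tag{4}$$

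Then $L_\alpha(\chi s)\subseteq\|\chi\|_\sigma$.

Taking $\chi=\rho$ and $\alpha=\infty$ proves the lemma, by (R1).

We prove the claim by induction on $\chi$, for all $s,\alpha,\sigma$ at once. Variables are covered by (4), and constants and literals by (R1). The Boolean and modal cases follow from (R2), (3) and the induction hypothesis. For $[\forall]\varphi$ and $[\exists]\varphi$, the formula $\varphi$ is a sentence, so the induction hypothesis gives $L_\infty(\varphi)\subseteq\|\varphi\|$, and (R3) finishes the case.

In the two fixpoint cases, put $\xi=\chi s$ and $s'=s[X\mapsto\xi]$, so that $\xi^\circ=\varphi s'$ by (1).

*Case $\chi=\nu X.\varphi$.* Since $\rho$ is a νμ-sentence, $\varphi$ has no free μ-variable. So (4) holds for $\varphi$, $s'$, $\infty$ and $\sigma[X\mapsto L_\infty(\xi)]$. By (R3) and the induction hypothesis,

$$L_\infty(\xi)\subseteq L_\infty(\xi^\circ)\subseteq\|\varphi\|_{\sigma[X\mapsto L_\infty(\xi)]}.$$

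Thus $L_\infty(\xi)$ is a postfixpoint, and $L_\alpha(\xi)\subseteq L_\infty(\xi)\subseteq\|\chi\|_\sigma$.

*Case $\chi=\mu X.\varphi$.* Put $P=\|\chi\|_\sigma$. Suppose there is an $x\in L_\alpha(\xi)\setminus P$, and choose it with $\beta=r(x,\xi)$ least. Then $\beta<\alpha$ and $L_\beta(\xi)\subseteq P$. So (4) holds for $\varphi$, $s'$, $\beta$ and $\sigma[X\mapsto P]$. By (R2) and the induction hypothesis,

$$x\in L_\beta(\xi^\circ)\subseteq\|\varphi\|_{\sigma[X\mapsto P]}=P,$$

a contradiction. $\square$

## 5. Proof of the theorem

Let $\rho$ be a νμ-sentence of size $n$. If $\rho$ is satisfiable, then by Lemmas 2 and 1 it has a ranking with at most $n^2$ states. By Lemma 3, any such ranking yields a model on the same states. This proves the model bound, and it shows that $\rho$ is satisfiable exactly when such a ranking exists.

Such a ranking is a table with at most $n^3$ entries. Only the order of the entries matters, so they can be taken from $\{1,\dots,n^3,\infty\}$. The algorithm guesses the table and checks (R1)–(R4) by inspection. It reads only the *closure graph* of $\rho$, which has one node for each member of $\Sigma$, labelled by its main symbol and pointing to its components. The running time is polynomial in $n$.

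NP-hardness holds because propositional formulas are alternation-free νμ-sentences. $\square$

**Other input formats.** The algorithm also works if several nodes of the input graph stand for the same member of $\Sigma$. Guess one column of the table per node, and check (R1)–(R4) for nodes. A ranking gives such a table by copying columns. Conversely, such a table gives a ranking by taking the minimum over the nodes that stand for each sentence: to verify a condition, use nodes at which the minima are attained.

In particular, for a sentence written as a string, one can use its syntax tree with each variable replaced by a pointer to its binder.

## 6. Game logic and concurrent PDL

The applications in [4] follow as well. Formulas of Parikh's game logic [9] are built from atoms by Boolean connectives and modalities $\langle\gamma\rangle$ indexed by games. After negations and duals are pushed inwards, games have the form

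$$\gamma::=a\mid a^d\mid\varphi?\mid\varphi!\mid\gamma;\gamma\mid\gamma\cup\gamma\mid\gamma\cap\gamma\mid\gamma^*\mid\gamma^\times .$$

**Corollary.** *Over neighbourhood models, satisfiability is NP-complete for game logic formulas in which no iteration $\delta^\times$ lies inside an iteration $\gamma^*$, unless a test separates them. In particular, it is NP-complete for alternation-free game logic and for concurrent PDL.*

*Proof.* Use the standard meaning-preserving translation $\sharp$ into the monotone μ-calculus [3]. It commutes with Boolean connectives and sends $\langle\gamma\rangle\varphi$ to $\tau_\gamma(\varphi^\sharp)$, where

$$\begin{aligned}
\tau_a(\psi)&=\langle a\rangle\psi, & \tau_{a^d}(\psi)&=[a]\psi,\\
\tau_{\varphi?}(\psi)&=\varphi^\sharp\wedge\psi, & \tau_{\varphi!}(\psi)&=\varphi^\sharp\vee\psi,\\
\tau_{\gamma\cup\delta}(\psi)&=\tau_\gamma(\psi)\vee\tau_\delta(\psi), & \tau_{\gamma\cap\delta}(\psi)&=\tau_\gamma(\psi)\wedge\tau_\delta(\psi),\\
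\tau_{\gamma^*}(\psi)&=\mu X.(\psi\vee\tau_\gamma(X)), & \tau_{\gamma^\times}(\psi)&=\nu Y.(\psi\wedge\tau_\gamma(Y)),
\end{aligned}$$

and $\tau_{\gamma;\delta}(\psi)=\tau_\gamma(\tau_\delta(\psi))$. Each occurrence of an iteration has its own variable.

Pass $\psi$ as a pointer, and let variables point to their binders. Each clause then creates at most two nodes, so we obtain in polynomial time a graph of the kind allowed in Section 5.

Tests translate to sentences. So a free variable in the translation of $\delta^\times$ belongs to an enclosing iteration with no test in between. By hypothesis it is a ν-variable. Hence the translation is a νμ-sentence, and the theorem applies.

Alternation-free game logic satisfies the hypothesis by definition. Concurrent PDL, with the neighbourhood semantics used in [4], is the fragment whose programs contain no duals. After normalisation, each of its modalities uses only $*$ or only $\times$ outside tests, so it satisfies the hypothesis too. All these logics contain propositional logic. $\square$

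## References

1. F. Bruse, O. Friedmann, M. Lange. On guarded transformation in the modal μ-calculus. *Logic Journal of the IGPL* 23, 2015. arXiv:1305.0648.
2. C. Cîrstea, C. Kupke, D. Pattinson. EXPTIME tableaux for the coalgebraic μ-calculus. *Logical Methods in Computer Science* 7(3), 2011.
3. S. Enqvist, H. H. Hansen, C. Kupke, J. Marti, Y. Venema. Completeness for game logic. *LICS* 2019.
4. D. Hausmann, L. Schröder. NP reasoning in the monotone μ-calculus. *IJCAR* 2020, Part I, 482–499. arXiv:2002.05075.
5. D. Hausmann, L. Schröder. Coalgebraic satisfiability checking for arithmetic μ-calculi. *Logical Methods in Computer Science* 20(3), 2024.
6. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.
7. C. Kupke, J. Marti, Y. Venema. Size matters in the modal μ-calculus. arXiv:2010.14430, 2020.
8. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoretical Computer Science* 32, 1984.
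9. R. Parikh. The logic of games and its applications. *Annals of Discrete Mathematics* 24, 1985.
10. R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81, 1989.
11. M. Y. Vardi. On the complexity of epistemic reasoning. *LICS* 1989.
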